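\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Negligible cohomology depends on the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\Q{\text{\bf Q}}
\def\C{\text{\bf C}}
\def\P{\text{\bf P}}
\def\F{\text{\bf F}}

\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

A cohomology class of a finite group $G$ is {\it negligible}
over a field $k$, in Serre's sense, if it dies in the Galois cohomology
of every field containing $k$ \cite[section 26]{GMS}. Thus the negligible
classes are the cohomological identities that all absolute Galois groups
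over $k$ satisfy. The quotient by these classes is Bogomolov's
stable cohomology of $G$, which is a main source of obstructions
in Noether's problem.

Suppose that $k$ is algebraically closed, and that the orders of $G$
and of the coefficient module $M$ are invertible in $k$. One would like
to describe the negligible classes in terms of $G$ and $M$ alone.
Merkurjev and Scavia did this for $H^2(G,M)$, for every finite module $M$
\cite{MS}. Totaro showed that their formula is the first case of
a general description of Chow groups with twisted coefficients
by transfers \cite[Theorem 8.1]{Totaro}. Peyre, extending work of Saltman,
described the negligible classes in $H^3(G,M)$ when $G$ acts trivially
on $M$ \cite{Peyrenegligible}. None of these answers involves $k$.
In general, it was not clear whether stable cohomology is independent
of the algebraically closed base field \cite[section 8]{BTintro}.

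We show that it is not. There is a finite 2-group $G$ and a class
in $H^*(G,\F_2)$ which is negligible over {\it every} algebraically closed
field of positive characteristic, but over {\it no} field
of characteristic zero (Theorem \ref{main}). The class is a product
of elements of degree 1. If we only compare characteristic zero with
characteristic 3, then there are examples in $H^3(G,M)$,
with $G$ a product of three dihedral groups, and in $H^4(G,\F_2)$.
These are the lowest possible degrees, and there are examples
in all higher degrees. So neither the theorem of Merkurjev--Scavia nor
that of Peyre has a characteristic-free extension to any higher degree.
We also obtain a nonzero unramified class on a field of invariants
$\C(V)^G$, hence an obstruction to stable rationality,
which vanishes in every odd characteristic (Corollary \ref{unramified}).

Here is the idea. Over a 2-adic field, a class $\{t\}$ in mod 2 Galois
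cohomology is reflected by the form $dt/t$ on the residue field. The forms
attached to $t$ and $1-t$ are proportional, and the factor of proportionality
remembers $t$. We impose the same proportionality, formally, on the Galois
cohomology of a field of odd characteristic $p$. The Steinberg
relation then forces the rules of calculus to hold, at the price
of one new variable for each arithmetic operation. As a result,
either a certain symbol vanishes, or arithmetic in characteristic $p$
agrees with arithmetic in characteristic 2.
For $p=3$, three variables are enough to rule out the second alternative.
To treat all $p$ with the same number of variables, we need an equation
of bounded size which holds in every odd characteristic and fails
modulo 2. It comes from a pair of 2-isogenous supersingular
elliptic curves.

For individual varieties, a contrast of this kind is known.
Bloch and Esnault used differential forms on a reduction modulo $l$
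to show that mod $l$ cohomology classes can survive in the function field
\cite{BE}. For the cube of the Fermat cubic, unramified cohomology
in degree 3 is infinite in characteristic zero, by work of Schoen and Scavia,
and Scavia and Suzuki proved that it vanishes over $\overline{\F}_p$
(for most $l$ and $p$) \cite{Schoen, SS}. Such examples do not
give negligible classes, since one must prove vanishing
on all fields of characteristic $p$ at once. Our nonvanishing
argument is an elementary case of the 2-adic method of Bloch and Kato
\cite{BK}. The idea that symbols remember the addition
of a field comes from birational anabelian geometry
\cite{BTmilnor, Topaz, OpenAI}, where one reconstructs a function field
from its Milnor $K$-theory. What we need here, by contrast,
is one finite identity that holds in arbitrary fields.
We use no results from that theory.

The method applies only to 2-groups, and the degree of the class
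that works for all $p$ is large. See Question \ref{open}.

\section{Negligible classes in low degrees}
\label{low}

Write $\Gamma_K$ for the absolute Galois group of a field $K$.
Let $G$ be a finite group and $M$ a $G$-module. By definition,
$u\in H^n(G,M)$ is negligible over $k$ when $\rho^*u=0$
in $H^n(\Gamma_K,M)$ for all fields $K\supset k$ and all continuous
homomorphisms $\rho\colon \Gamma_K\to G$. It is enough to test
the surjection $\Gamma_K\to G$ for $K=k(V)^G$, where $V$ is a faithful
representation of $G$ over $k$ \cite[Proposition 2.1, Corollary 2.2]{GM}.

The following lemma collects the known positive results. It shows that
the degrees in parts (2) and (3) of Theorem \ref{main} cannot be lowered.

\begin{lemma}
\label{known}
Let $G$ be a finite group and $M$ a finite $G$-module. Suppose that $n\leq 2$,
or that $n=3$ and $G$ acts trivially on $M$. Then the negligible subgroup
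of $H^n(G,M)$ is the same for all algebraically closed fields $k$
in which $|G|$ and $|M|$ are invertible.
\end{lemma}

\begin{proof}
For $n\leq 1$ the subgroup is zero, because inflation is injective
in these degrees. For $n=2$, it is generated by the transfers of
$M^H\otimes H^2(H,\Z)$ for the subgroups $H$ of $G$ \cite[Theorem 1.3]{MS}.

Let $n=3$. We can assume that $M=\Z/l^r$ for a prime $l$.
By the Merkurjev--Suslin theorem, $H^3(K,M)$ injects into
$H^3(K,\Q_l/\Z_l)$ for every field $K\supset k$. So it suffices to consider
$H^3(G,\Q_l/\Z_l)=H^4(G,\Z_l)$. Peyre showed that the negligible subgroup
there is the image of $CH^2BG_k$, which is generated by the second Chern classes
of virtual representations \cite[Corollaries 3.1.3 and 3.1.9]{Peyrenegligible}.
If $k$ has characteristic $p>0$, then lifting to the Witt vectors identifies
the representations of $G$ over $k$ with those in characteristic zero,
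compatibly with \'etale Chern classes.
\end{proof}

From now on, $H^*(K)$ means Galois cohomology with $\F_2$ coefficients.
For $K$ of characteristic not 2, let $\{f\}\in H^1(K)$ be the class
of $f\in K^*$. We have the Steinberg relation $\{f\}\{1-f\}=0$ for $f\neq 0,1$.
In the fields where we compute, $-1$ will be a square, and so
$\{-f\}=\{f\}$ and $\{f\}^2=0$.

\section{Formal differentials in Galois cohomology}
\label{calculus}

In this section we set up a ring in which classes in Galois cohomology
can be manipulated like differential forms in characteristic 2. We work with
a product of fields, so that the identities we find will be uniform
in the characteristic.

Fix a nonempty set $\Pi$ of odd primes and an integer $m\geq 3$.
For $0\leq n\leq m$, let
$$K_{p,n}=\overline{\F}_p(t_1,\ldots,t_n),\qquad
F_n=\prod_{p\in\Pi}K_{p,n},\qquad
H^i=\prod_{p\in\Pi}H^i(K_{p,m}).$$
Then $H^*=\oplus_i H^i$ is a commutative graded $\F_2$-algebra,
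and each unit $f$ of $F_m$ has a class $\{f\}\in H^1$. Let
$$R=\F_2\Big[\lambda_1,\ldots,\lambda_m,\,
\prod_i \lambda_i^{-1}(1+\lambda_i)^{-1}\Big].$$
Define $A$ to be the quotient of $H^*\otimes_{\F_2}R$ by the ideal
generated by the $m$ elements
$$\lambda_i\{t_i\}+(1+\lambda_i)\{1-t_i\}.$$
Our goal is to show that $\{t_1\}\cdots\{t_m\}$ is zero in $A$
for suitable $m$.

Let $S_n$ be the product ring $F_n\times R$, and let
$\tau_i=(t_i,\lambda_i)\in S_i$. We call the second component
of an element $z\in S_m$ its {\it shadow}, written $\bar z$. Say that $z$
is {\it admissible} if its first component is a unit. In that case, write
$\{z\}$ for the class of the first component, and define
$$dz=\bar z\,\{z\}\in A.$$
Then $d(-z)=dz$, and the relations defining $A$ say that
$d(1-\tau_i)=d\tau_i$. Let
$$\omega_n=d\tau_1\cdots d\tau_n,$$
which is $\{t_1\}\cdots\{t_n\}$ times a unit of $R$. The field $K_{p,n}$
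has cohomological dimension at most $n$ \cite[section II.4.2]{Serre}.
So $\omega_n\{c\}=0$ for every admissible $c\in S_n$. It follows that
\begin{equation}
\label{scalar}
\omega_n\,d(cz)=\bar c\,\omega_n\,dz
\end{equation}
for all admissible elements $c\in S_n$ and $z\in S_m$.

The basic step is that $d$ is additive, after multiplying by one more
differential.

\begin{lemma}
\label{additive}
Let $\omega\in A$, and let $x,y\in S_m$ be such that
$x$, $y$, $1-x$, $1-y$, and $x-y$ are admissible. Suppose that
$\omega\,d(1-x)=\omega\,dx$ and $\omega\,d(1-y)=\omega\,dy$. Then
$$\omega\,dy\,d(x-y)=\omega\,dy\,dx.$$
\end{lemma}

\begin{proof}
Let $h=\{x-y\}$. The Steinberg relation for $x/y$ says that
$(\{x\}+\{y\})(h+\{y\})=0$. That gives the first equation below,
and the second follows by replacing $x,y$ with $1-x,1-y$:
\begin{align*}
(\{x\}+\{y\})\,h&=\{x\}\{y\},\\
(\{1-x\}+\{1-y\})\,h&=\{1-x\}\{1-y\}.
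\end{align*}
Multiply the first equation by $\bar x\bar y\,\omega$ and the second
by $(1+\bar x)(1+\bar y)\,\omega$. Using our assumptions, we get
\begin{align*}
\omega\,(\bar y\,dx+\bar x\,dy)\,h&=\omega\,dx\,dy,\\
\omega\,((1+\bar y)\,dx+(1+\bar x)\,dy)\,h&=\omega\,dx\,dy.
\end{align*}
Adding these gives $\omega\,h\,dx=\omega\,h\,dy$. So the first
of them becomes $\omega\,dy\,(\bar x+\bar y)h=\omega\,dx\,dy$.
Finally, $(\bar x+\bar y)h=d(x-y)$.
\end{proof}

\begin{definition}
An element $\alpha\in S_n$ is an {\it $n$-constant} if
$$\omega_n\,d(\tau_j-\alpha)=\omega_n\,d\tau_j$$
for all $j$ with $n<j\leq m$. (Note that $\tau_j-\alpha$ is admissible.)
\end{definition}

The elements 0 and 1 are 0-constants. For $n<m$, every $n$-constant
is an $(n+1)$-constant. The next two lemmas produce more examples.

Let $(v_1,v_2,v_3)=(\tau_1,1-\tau_1,-1)$. The six elements
$-v_i/v_j$ with $i\neq j$ form the orbit of $\tau_1$
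under $z\mapsto 1-z$ and $z\mapsto 1/z$. They are all units in $S_1$.

\begin{definition}
An element $\phi\in S_1$ is {\it basic} if there is an element
$\phi_0=-v_i/v_j$, $i\neq j$, such that $\bar\phi=\bar\phi_0$
and the first components of $\phi/\phi_0$ and $(1-\phi)/(1-\phi_0)$
are squares of units of $F_1$.
\end{definition}

A basic element is a unit in $S_1$, and its inverse is basic.

\begin{lemma}
\label{basic}
Every basic element is a 1-constant.
\end{lemma}

\begin{proof}
Suppose that $z$ and $1-z$ are units and $d(1-z)=dz$. Then
$d(1/z)=dz/\bar z^2$, and
$$d(1-1/z)=\frac{1+\bar z}{\bar z}(\{z\}+\{1-z\})
=\frac{1+\bar z}{\bar z^2}\,dz+\frac{1}{\bar z}\,dz=\frac{dz}{\bar z^2}.$$
So, for each $\phi$ in the orbit of $\tau_1$, we have
$d\phi=d(1-\phi)=r\,d\tau_1$ for some $r\in R^*$. The same holds
for every basic element $\phi$, because $d\phi$ and $d(1-\phi)$ depend only
on shadows and square classes. Now apply Lemma \ref{additive} with $\omega=1$,
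$x=\tau_j$ for $j>1$, and $y=\phi$.
\end{proof}

\begin{lemma}
\label{step}
Let $n<m$. Suppose that $\alpha$, $\alpha+\delta$, and $\beta$
are $n$-constants, and that $\delta$ and $\beta$ are units in $S_n$. Then
$$\gamma=\alpha+\delta\,\tau_{n+1}/\beta$$
is an $(n+1)$-constant.
\end{lemma}

\begin{proof}
Let $j>n+1$. Put $x=(\tau_j-\alpha)/\delta$ and $y=\tau_{n+1}/\beta$. Then
$$1-x=-\frac{\tau_j-(\alpha+\delta)}{\delta},\qquad
1-y=-\frac{\tau_{n+1}-\beta}{\beta},\qquad
x-y=\frac{\tau_j-\gamma}{\delta}.$$
All five elements are admissible. By (\ref{scalar}) and our assumptions,
\begin{align*}
\omega_n\,dx=\omega_n\,d(1-x)&=\bar\delta^{-1}\omega_n\,d\tau_j,\\
\omega_n\,dy=\omega_n\,d(1-y)&=\bar\beta^{-1}\omega_{n+1}.
\end{align*}
So Lemma \ref{additive} gives $\omega_{n+1}\,d(x-y)=\omega_{n+1}\,dx$.
Multiplying by $\bar\delta$ and using (\ref{scalar}) again, we find that
$\omega_{n+1}\,d(\tau_j-\gamma)=\omega_{n+1}\,d\tau_j$.
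\end{proof}

Our vanishing results come from finding the same function
with two different shadows.

\begin{lemma}
\label{clash}
Let $n<m$. Suppose that there are two $n$-constants whose difference
is $(0,r)$ with $r\in R^*$. Then $\omega_{n+1}=0$.
\end{lemma}

\begin{proof}
Call them $\alpha$ and $\alpha'$, and let
$h=\{\tau_{n+1}-\alpha\}=\{\tau_{n+1}-\alpha'\}$. Then
$$(\lambda_{n+1}+\bar\alpha)\,\omega_nh=\omega_{n+1}
=(\lambda_{n+1}+\bar\alpha')\,\omega_nh.$$
So $r\,\omega_nh=0$. Therefore $\omega_nh=0$, and hence $\omega_{n+1}=0$.
\end{proof}

\section{Characteristic 3}

In characteristic 3, a single round of Lemma \ref{step} is enough.

\begin{theorem}
\label{three}
Let $\Pi=\{3\}$ and $m=3$. Then $\omega_3=0$ in $A$.
\end{theorem}

\begin{proof}
Write $\tau=\tau_1$. By Lemma \ref{basic}, the elements $\tau$, $1-\tau$,
and $1/\tau$ are 1-constants. Apply Lemma \ref{step} with
$(\alpha,\alpha+\delta,\beta)$ equal to $(\tau,1-\tau,\tau)$,
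and then to $(\tau,1/\tau,1-\tau)$. In the first case,
$\delta=1-2\tau=(1-2t_1,1)$ is a unit. In the second,
$\delta=(1-\tau)(1+\tau)/\tau$ is a unit, since
$1+\tau=(1+t_1,1+\lambda_1)$. We obtain the two 2-constants
$$\tau+\frac{1-2\tau}{\tau}\,\tau_2\qquad\text{and}\qquad
\tau+\frac{1+\tau}{\tau}\,\tau_2.$$
Their difference is $3\tau_2=(0,\lambda_2)$. So $\omega_3=0$,
by Lemma \ref{clash}.
\end{proof}

\section{Supersingular elliptic curves}

In this section, $\Pi$ is the set of all odd primes. We prove:

\begin{theorem}
\label{uniform}
There is an integer $m$ such that $\omega_m=0$ in $A$.
\end{theorem}

Let $U\subset S_1^*$ be the group of those products of basic elements
which have shadow 1. This group does not depend on $m$. It contains $-1$,
the product of $-v_1/v_2$, $-v_2/v_3$, and $-v_3/v_1$.
For a single prime $p$, the next lemma would be trivial: add 1 to itself
$p$ times. The point is to have one sum for all $p$.

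\begin{lemma}
\label{odd}
There are elements $\mu_1,\ldots,\mu_r$ of $U$ with
$\mu_1+\cdots+\mu_r=(0,1)$.
\end{lemma}

\begin{proof}
Let $p$ be an odd prime and $k=\overline{\F}_p$. Consider a supersingular
elliptic curve over $k$,
$$E\colon\ y^2=(x-e_1)(x-e_2)(x-e_3).$$
Let $T_i=(e_i,0)$, with indices taken modulo 3. The ring $\End(E)$
has rank 4 \cite[Theorem V.3.1]{Silverman}, and so the injection
$\End(E)/2\to\End(E[2])$ is bijective. Choose $\psi\in\End(E)$ with
$\psi(T_{i+1})=T_i$ for all $i$. Let $\psi_0=1$, $\psi_1=\psi$, and
$\psi_2=-1-\psi$. Then $\psi_j(T_{i+j})=T_i$ for all $i$ and $j$.
Let $x_j=x\circ\psi_j$, an element of $k(x)$.

We claim that
\begin{equation}
\label{squares}
(x_j-e_i)/(x-e_{i+j})\text{ is a square in }k(x).
\end{equation}
Indeed, the divisor of $x_j-e_i$ on $E$ is $2\psi_j^*(T_i)-2\psi_j^*(O)$.
So this function has even order at every point of $\P^1$ that is not
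a branch point of $x\colon E\to\P^1$. At the image of a point $T\in E[2]$,
its order is half the order at $T$. That is zero unless $T$ is $T_{i+j}$ or $O$,
in which case it is plus or minus the inseparable degree of $\psi_j$,
an odd number. This proves (\ref{squares}).

Let $c_i=e_{i+1}-e_{i+2}$, so that $\sum c_i=0$ and $\sum c_ie_i=0$.
Let $u_{ij}=c_i(x_j-e_i)$. Then $u_{1j}+u_{2j}+u_{3j}=0$ for each $j$.
Identify $k(x)$ with $K_{p,1}$ by setting $t_1=-u_{10}/u_{30}$. Thus
$$(u_{10}:u_{20}:u_{30})=(t_1:1-t_1:-1).$$
Let $\{i,i'\}=\{1,2\}$ and $\phi=-u_{ij}/u_{3j}$, so that
$1-\phi=-u_{i'j}/u_{3j}$. By (\ref{squares}), $\phi$ and $1-\phi$ agree
modulo squares with the $p$-components of $-v_{i+j}/v_{3+j}$ and
$1+v_{i+j}/v_{3+j}$. Suppose that we have chosen such a curve $E$ for each $p$.
Then the functions $-u_{ij}/u_{3j}$ for all $p$, together with the shadow
$\bar v_{i+j}/\bar v_{3+j}$, form a basic element $\phi_{ij}$ of $S_1$.
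For $i=1,2$, the product
$$\rho_i=\phi_{i0}\,\phi_{i1}\,\phi_{i2}$$
has shadow 1, and so it belongs to $U$.

The group law gives an equation for $\rho_1$ and $\rho_2$.
We work in the $p$-component. Let $P\in E(k(E))$ be the generic point.
The three points $\psi_jP$ are distinct and nonzero, and their sum is zero.
So they lie on a line $y=\ell(x)$, where $\ell$ is a polynomial
of degree at most 1 over $k(E)$. This means that
$$\prod_i(X-e_i)-\ell(X)^2=\prod_j(X-x_j).$$
Setting $X=e_i$ gives $\prod_j(x_j-e_i)=\ell(e_i)^2$.
Let $w_i=c_i\ell(e_i)$. Then
$$w_1+w_2+w_3=0\qquad\text{and}\qquad \rho_i=-\frac{c_iw_i^2}{c_3w_3^2}.$$
The first equation implies that $q(w_1^2,w_2^2,w_3^2)=0$, where
$$q(X,Y,Z)=X^2+Y^2+Z^2-2XY-2XZ-2YZ.$$
Multiplying each argument by $-c_1c_2/w_3^2$, we conclude that
\begin{equation}
\label{conic}
q(\rho_1c_2c_3,\ \rho_2c_1c_3,\ -c_1c_2)=0\quad\text{in }K_{p,1}.
\end{equation}

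We now apply this construction twice. For each odd $p$, there is
a supersingular curve over $\overline{\F}_p$ \cite[Theorem V.4.1]{Silverman}.
Write it as
$$E\colon\ y^2=x(x+g^2)(x+h^2)$$
with $g,h\in\overline{\F}_p^{\,*}$. It is 2-isogenous to
$$E'\colon\ y^2=x(x-(g+h)^2)(x-(g-h)^2)$$
\cite[Example III.4.5]{Silverman}, which is therefore also supersingular.
For these two curves, $(c_1,c_2,c_3)$ is
$$(h^2-g^2,\ -h^2,\ g^2)\qquad\text{and}\qquad
(4gh,\ (g-h)^2,\ -(g+h)^2).$$
We obtain elements $\rho_1,\rho_2$ of $U$ from the curves $E$,
and $\rho_1',\rho_2'$ from the curves $E'$.

View the left sides of (\ref{conic}) for $E$ and $E'$ as binary forms
of degree 8 in $g$ and $h$. Their coefficients are polynomials over $\Z$,
independent of $p$, evaluated at $\rho_1,\rho_2,\rho_1',\rho_2'$.
Let $\Phi\in\Z[X_1,X_2,X_1',X_2']$ be the resultant of these two forms.
By (\ref{conic}), the first component of
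$\Phi(\rho_1,\rho_2,\rho_1',\rho_2')\in S_1$ is zero.
Its shadow is $\Phi(1,1,1,1)$ modulo 2. When all four variables are set
equal to 1, the left side of (\ref{conic}) reduces modulo 2
to $(c_1c_2+c_1c_3+c_2c_3)^2$. So the two forms become
$$(g^2+gh+h^2)^4\qquad\text{and}\qquad (g+h)^8.$$
These have no common zero in $\P^1(\overline{\F}_2)$. Therefore
$$\Phi(\rho_1,\rho_2,\rho_1',\rho_2')=(0,1).$$
Write $\Phi$ as a sum of monomials with coefficients $\pm 1$,
allowing repetitions. Since $-1$ is in $U$, the lemma follows.
\end{proof}

\begin{proof}
(Theorem \ref{uniform})
For $2\leq n\leq m$, call a unit $\theta$ of $S_2$ an {\it $n$-ratio}
if there are an element $\alpha$ and a unit $\delta$ of $S_n$ such that
$\alpha$, $\alpha+\delta$, and $\alpha+\theta\delta$ are $n$-constants.
By Lemma \ref{step} with $(\alpha,\delta,\beta)=(0,1,1)$, the element
$\tau_2$ is a 2-constant. So it is a 2-ratio. We have two ways
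to modify an $n$-ratio $\theta$.

(a) If $n<m$ and $\phi$ is basic, then $\phi\theta$ is an $(n+1)$-ratio.
Indeed, apply Lemma \ref{step} to the triples $(\alpha,\delta,\phi)$
and $(\alpha,\theta\delta,1)$. Setting $\delta'=\delta\tau_{n+1}/\phi$,
we find that $\alpha$, $\alpha+\delta'$, and $\alpha+\phi\theta\delta'$
are $(n+1)$-constants.

(b) If $1-\theta$ is a unit, then it is an $n$-ratio.
Indeed, replace $(\alpha,\delta)$ by $(\alpha+\delta,-\delta)$.

Let $\mu_1,\ldots,\mu_r$ be as in Lemma \ref{odd}, and let
$\theta_i=\tau_2-\mu_1-\cdots-\mu_i$ for $0\leq i\leq r$.
The first component of $\theta_i$ is $t_2$ minus an element of $F_1$,
and its shadow is $\lambda_2$ or $1+\lambda_2$. So every $\theta_i$
is a unit. We have
$$\theta_i=(-\mu_i)(1-\mu_i^{-1}\theta_{i-1}).$$
Since $\mu_i^{-1}$ and $-\mu_i$ are products of basic elements, we can pass
from $\theta_{i-1}$ to $\theta_i$ by finitely many steps of types (a)
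and (b). Let $n-2$ be the total number of steps of type (a) used to pass
from $\theta_0=\tau_2$ to $\theta_r$. This number does not depend on $m$,
and so we can take $m=n+2$. Then $\theta_r=\tau_2-(0,1)$ is an $n$-ratio.

Let $\alpha$ and $\delta$ exhibit $\theta_r$ as an $n$-ratio. Apply
Lemma \ref{step} to the triples $(\alpha,\delta,1)$ and
$(\alpha,\theta_r\delta,\tau_2)$. We get two $(n+1)$-constants
whose difference is
$$\frac{\delta\,\tau_{n+1}(\tau_2-\theta_r)}{\tau_2}
=(0,\ \bar\delta\lambda_{n+1}/\lambda_2).$$
By Lemma \ref{clash}, $\omega_{n+2}=0$.
\end{proof}

Theorems \ref{three} and \ref{uniform} give identities in arbitrary fields,
because a conic with a rational point is rational.

\begin{corollary}
\label{identity}
Let $\Pi=\{3\}$ and $m=3$, or let $\Pi$ be the set of all odd primes
and $m$ as in Theorem \ref{uniform}. Then there is a finite-dimensional
$\F_2$-subspace $Q$ of $R$ with the following property.
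Let $K$ be a field containing $\overline{\F}_p$ for some $p\in\Pi$.
Let $a_1,b_1,\ldots,a_m,b_m$ be elements of $H^1(K)$ with $a_ib_i=0$
for all $i$. Then there are $y_1,\ldots,y_m$ in $H^{m-1}(K)\otimes Q$
such that
\begin{equation}
\label{law}
a_1\cdots a_m=\sum_{i=1}^m\big(\lambda_ia_i+(1+\lambda_i)b_i\big)\,y_i
\quad\text{in }H^m(K)\otimes R.
\end{equation}
\end{corollary}

\begin{proof}
The vanishing of $\omega_m$ is an equation of the form (\ref{law})
in $H^m\otimes R$, with $a_i=\{t_i\}$, $b_i=\{1-t_i\}$, and
$y_i\in H^{m-1}\otimes R$. Choose $Q$ so that $H^{m-1}\otimes Q$
contains all the $y_i$. Projecting to a factor gives (\ref{law})
for these classes over each field $K_{p,m}$.

In general, write $a_i=\{f_i\}$ and $b_i=\{g_i\}$. Since $a_ib_i=0$, the conic
$f_iX_i^2+g_iY_i^2=1$ is rational over $K$. Let $K'$ be the function field
of the product of these $m$ conics. The elements $t_i=f_iX_i^2$
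are algebraically independent, and so they define an embedding
$K_{p,m}\to K'$. It takes $\{t_i\}$ to $a_i$ and $\{1-t_i\}$ to $b_i$.
So (\ref{law}) can be solved over $K'$. Since $K'$ is purely transcendental
over $K$, it embeds in an iterated Laurent series field over $K$,
and hence $\Gamma_{K'}\to\Gamma_K$ has a section on maximal pro-2 quotients.
So the ring homomorphism $H^*(K)\to H^*(K')$ has a left inverse
(the usual specialization map). Applying it solves (\ref{law}) over $K$.
\end{proof}

\section{A field of characteristic zero}

We now construct a field of characteristic zero in which (\ref{law})
has no solution. The obstruction is expressed in terms of cup products,
so that it can be recorded in a finite group.

\begin{theorem}
\label{zero}
Let $k$ be a field of characteristic zero, and let $m$ be arbitrary. There are
a field $L\supset k$, elements $a_1,b_1,\ldots,a_m,b_m$ of $H^1(L)$,
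and an $\F_2$-linear map $c\colon R\to H^1(L)$ such that:

(1) $a_ib_i=0$ for all $i$;

(2) $a_i\,c(\lambda_ir)+b_i\,c((1+\lambda_i)r)=0$ for all $i$
and all $r\in R$;

(3) $a_1\cdots a_m\,c(1)\neq 0$.
\end{theorem}

\begin{proof}
We can assume that $k$ is algebraically closed. Extend the 2-adic valuation
of $\Q$ to a valuation $v$ of $k$, possibly of higher rank, and
write $v(2)=1$. Let $\kappa_0$ be its residue field.
Let $L$ be the henselization of $k(t_1,\ldots,t_m,s)$ for the Gauss
extension of $v$. Its residue field is $\kappa=\kappa_0(t_1,\ldots,t_m,s)$.
By Hensel's lemma, $1+z$ is a square in $L$ whenever $v(z)>2$.
Let $a_i=\{t_i\}$ and $b_i=\{1-t_i\}$. Then (1) holds.

Choose $\epsilon\in k$ with $\epsilon^2=8$, so that $v(\epsilon)=3/2$. Let
$$\widetilde R=\Z\Big[t_1,\ldots,t_m,\,\prod_it_i^{-1}(1-t_i)^{-1}\Big],$$
a subring of the valuation ring of $L$. For $r\in\widetilde R$, define
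$$c(r)=\{1+\epsilon sr\}.$$
Since $v(\epsilon^2)>2$, the map $c$ is additive. So it factors through
$\widetilde R/2$, which we identify with $R$ by $t_i\mapsto\lambda_i$.

To prove (2), let $r\in\widetilde R$ be nonzero, and write $t=t_i$
and $h=\epsilon sr$. The Steinberg relation gives $\{ht\}\,c(tr)=0$
and $\{h(1-t)\}\,c((1-t)r)=0$. Therefore
$$\{t\}\,c(tr)+\{1-t\}\,c((1-t)r)
=\{h\}\big(c(tr)+c((1-t)r)\big)=\{h\}\{1+h\}=0.$$

Suppose that (3) fails. Let $\pi$ be the Pfister form
$\otimes_i\langle 1,t_i\rangle$ over $L$. By Voevodsky's theorem
that $K^M_*(L)/2\cong H^*(L)$ \cite{Voevodsky}, the symbol
$\{t_1,\ldots,t_m,1+\epsilon s\}$ is zero in $K^M_{m+1}(L)/2$.
So the form $\pi\otimes\langle 1,-(1+\epsilon s)\rangle$ lies
in $I^{m+2}(L)$, and it is hyperbolic by the Arason--Pfister Hauptsatz
\cite[section X.5]{Lam}. It follows that $\pi$ represents $1+\epsilon s$.
Write $t^I=\prod_{i\in I}t_i$ for $I\subset\{1,\ldots,m\}$, and call
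the first coordinate of a representing vector $1+z_{\emptyset}$.
Then we have elements $z_I$ of $L$ with
\begin{equation}
\label{represent}
\sum_I t^Iz_I^2=\epsilon s-2z_{\emptyset}.
\end{equation}
In the residue field, the monomials $t^I$ and $s$ are linearly independent
over the subfield $\kappa^2$. In particular, the left side
of (\ref{represent}) has valuation $2\min_I v(z_I)$.

If $v(z_{\emptyset})\leq 1/2$, then the left side has valuation
at most $2v(z_{\emptyset})$, while the right side has valuation at least
$1+v(z_{\emptyset})$, which is larger. So $v(z_{\emptyset})>1/2$.
Then the right side has valuation $3/2$, and hence $\min_I v(z_I)=3/4$.
Divide (\ref{represent}) by $\epsilon$, which is a square in $k$, and pass
to the residue field. This expresses $s$ as a $\kappa^2$-linear combination
of the $t^I$, a contradiction.
\end{proof}

\section{Negligible classes that depend on the characteristic}

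It remains to package the identity (\ref{law}) in a finite group.
Write $D_8$ for the dihedral group of order 8.

\begin{theorem}
\label{main}
(1) There are a finite 2-group $G$, an integer $n$, and a class
in $H^n(G,\F_2)$ which is negligible over every algebraically closed field
of positive characteristic, but not over any field of characteristic zero.

(2) There are a finite 2-group $G$ and a class in $H^4(G,\F_2)$
which is negligible over every algebraically closed field of characteristic 3,
but not over any field of characteristic zero.

(3) For $G=(D_8)^3$, there are a finite $\F_2G$-module $M$ and a class
in $H^3(G,M)$ which is negligible over every algebraically closed field
of characteristic 3, but not over any field of characteristic zero.

In each case, there are also examples in every higher degree,
after multiplying $G$ by an elementary abelian 2-group.
\end{theorem}

\begin{proof}
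Let $\Pi$, $m$, and $Q$ be as in Corollary \ref{identity}, with $\Pi$
the set of all odd primes for (1), and $\Pi=\{3\}$ for (2) and (3). Let
$$P=\F_2+Q+\lambda_1Q+\cdots+\lambda_mQ,$$
a finite-dimensional subspace of $R$. Both sides of (\ref{law})
lie in $H^m(K)\otimes P$.

We first make an observation about any field $K$. Suppose that
$a_i,b_i\in H^1(K)$ satisfy (\ref{law}) with $y_i\in H^{m-1}(K)\otimes Q$.
Let $c\colon P\to H^1(K)$ be a linear map such that
\begin{equation}
\label{relations}
a_i\,c(\lambda_iq)+b_i\,c((1+\lambda_i)q)=0
\quad\text{for all }i\text{ and all }q\in Q.
\end{equation}
Then
\begin{equation}
\label{vanish}
a_1\cdots a_m\,c(1)=0.
\end{equation}
To see this, apply the map $y\otimes r\mapsto y\,c(r)$ to (\ref{law}).

Proof of (1) and (2): Let $B$ be the elementary abelian 2-group with
$H^1(B,\F_2)=\F_2^{2m}\oplus P$. Write $a_1,b_1,\ldots,a_m,b_m$ for the basis
of the first summand and $c$ for the inclusion of the second.
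Let $N\subset H^2(B,\F_2)$ be spanned by the classes $a_ib_i$
and the left sides of (\ref{relations}). The inclusion of $N$ is an element
of $H^2(B,N^*)$, and so it defines a central extension
$$1\to N^*\to G\to B\to 1.$$
A homomorphism $\Gamma_K\to B$ lifts to $G$ exactly when it pulls $N$
back to zero. Let
$$u=a_1\cdots a_m\,c(1)\in H^{m+1}(G,\F_2).$$

Let $K$ contain $\overline{\F}_p$ with $p\in\Pi$, and consider any homomorphism
$\Gamma_K\to G$. In $H^*(K)$, we have $a_ib_i=0$ as well as
(\ref{relations}). So $u$ pulls back to zero, by Corollary \ref{identity}
and (\ref{vanish}). Also, $u$ is negligible in characteristic 2, because a field
of characteristic 2 has 2-cohomological dimension at most 1
\cite[section II.2.2]{Serre}. On the other hand, let $k$ have
characteristic zero. The classes in Theorem \ref{zero} define a homomorphism
$\Gamma_L\to B$. It lifts to $G$ by parts (1) and (2) of that theorem,
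and the pullback of $u$ is nonzero by part (3).

Proof of (3): The group $D_8$ is the central extension of $(\Z/2)^2$
by $\Z/2$ with class $ab$, where $a,b$ is a basis for $H^1((\Z/2)^2,\F_2)$.
Let $a_i,b_i\colon G\to\F_2$ be these characters of the $i$th factor
of $G=(D_8)^3$. Let $M=P\oplus Q^3$, with $g\in G$ acting by
$$g(r,q_1,q_2,q_3)=\Big(r+\sum_i\big(a_i(g)\lambda_i
+b_i(g)(1+\lambda_i)\big)q_i,\ q_1,\ q_2,\ q_3\Big).$$
Thus we have an exact sequence $0\to P\to M\to Q^3\to 0$, with $G$ acting
trivially on $P$ and $Q^3$. Let $w\in H^3(G,M)$ be the image
of $a_1a_2a_3\otimes 1\in H^3(G,P)$. For any homomorphism $\Gamma_K\to G$,
we have an exact sequence
$$(H^2(K)\otimes Q)^3\to H^3(K)\otimes P\to H^3(K,M),$$
where the first map takes $(y_1,y_2,y_3)$ to the right side of (\ref{law}).
So $w$ pulls back to zero if and only if (\ref{law}) has a solution
with $y_i\in H^2(K)\otimes Q$. By Corollary \ref{identity}, it does
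whenever $K$ contains $\overline{\F}_3$. For the field $L$ of
Theorem \ref{zero}, the classes $a_i$ and $b_i$ come from a homomorphism
$\Gamma_L\to G$, and a solution would contradict (\ref{vanish}).
So $w$ is not negligible in characteristic zero.

Finally, let $\chi$ be the generator of $H^1(\Z/2,\F_2)$. If a class $u$
for $G$ is negligible over $k$, then so is the class $u\times\chi$
for $G\times\Z/2$. If $u$ is nonzero over a field $L$ of characteristic zero,
then $u\{z\}$ is nonzero over $L((z))$, since its residue is $u$.
This gives the examples in higher degrees.
\end{proof}

\begin{remark}
Let $X$ be a smooth variety over $k$ that approximates $BG$.
The negligible subgroup of $H^2(G,M)$ is the twisted Chow group $CH^1(X,M)$
\cite[Lemma 8.2 and Theorem 10.1]{Totaro}. By the coniveau spectral sequence,
the negligible subgroup of $H^3(G,M)$ is the homology of Rost's complex
$$H^2(k(X),M)\to\oplus_{x\in X^{(1)}}H^1(k(x),M)
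\to\oplus_{x\in X^{(2)}}H^0(k(x),M),$$
in which the last map has cokernel $CH^2(X,M)$. So part (3) shows that
one step to the left of the twisted Chow groups, the theory already sees
the characteristic, for a group as simple as $(D_8)^3$.
\end{remark}

\section{Unramified cohomology}

The examples can be chosen to be unramified. We use the residues
in group cohomology due to Peyre \cite{Peyrenoether};
see also \cite{KN}.

\begin{corollary}
\label{unramified}
There are a finite 2-group $G$, an integer $n\geq 4$, and a class
$u\in H^n(G,\F_2)$ with the following properties, where $V$ denotes
a faithful representation of $G$ over the field in question.

(1) The image of $u$ in $H^n(\C(V)^G)$ is nonzero and unramified over $\C$.

(2) The image of $u$ in $H^n(k(V)^G)$ is zero for every algebraically closed
field $k$ of odd characteristic.

If (2) is only required in characteristic 3, then we can take $n=4$.
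\end{corollary}

\begin{proof}
Let $G$ be a finite 2-group, $u\in H^n(G,\F_2)$, and $g\in G$, with
centralizer $Z(g)$. Pull $u$ back by the homomorphism
$Z(g)\times\Z_2\to G$ given by $(h,i)\mapsto hg^i$. The result has the form
$u|_{Z(g)}+\partial_g(u)\chi$, where $\chi$ generates $H^1(\Z_2,\F_2)$
and $\partial_g(u)$ is in $H^{n-1}(Z(g),\F_2)$.

Let $k$ be algebraically closed of characteristic not 2, and let $K\supset k$.
The maximal pro-2 quotient of $\Gamma_{K((z))}$ is the product of $\Z_2$
with that of $\Gamma_K$. So a homomorphism $\Gamma_{K((z))}\to G$
amounts to an element $g$ of $G$ and a homomorphism $\Gamma_K\to Z(g)$.
Moreover, the residue of the pullback of $u$ is the pullback
of $\partial_g(u)$. This has two consequences. First, if $u$ is negligible
over $k$, then so is every $\partial_g(u)$. Second, if every $\partial_g(u)$
is negligible over $\C$, then the image of $u$ in $H^n(\C(V)^G)$
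is unramified, as we see by completing at a discrete valuation.

Consider all pairs $(G,u)$ such that $u$ is negligible over every algebraically
closed field of odd characteristic, but not over $\C$. Such pairs exist
by Theorem \ref{main}. Choose one for which the degree $n$ is minimal.
Then $n\geq 4$ by Lemma \ref{known}. By the first consequence above
and the minimality of $n$, every $\partial_g(u)$ is negligible over $\C$.
So the image of $u$ in $H^n(\C(V)^G)$ is unramified. It is nonzero because $u$
is not negligible over $\C$. The same argument applies to characteristic 3
alone, where the minimal degree is 4 by Lemma \ref{known}
and Theorem \ref{main}(2).
\end{proof}

The restriction to 2-groups enters in Corollary \ref{identity}.
A relation $ab=0$ modulo 2 can always be written as a single Steinberg relation,
and that is false modulo an odd prime.

\begin{question}
\label{open}
Do the negligible classes of groups of odd order depend on the characteristic?
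Is there a class in some group $H^3(G,M)$ which is negligible over
$\overline{\F}_p$ for all $p$, but not over $\C$? Can two positive
characteristics, both prime to $|G|$ and $|M|$, give different
negligible classes?
\end{question}

\end{document}
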